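\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Af}{\mathbf{A}_f}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
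\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{subsection}

\begin{document}

\title{Families of Siegel-Hilbert eigenforms via $q$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mok and Tan that a Siegel-Hilbert eigenform of finite slope is a $p$-adic limit of classical eigenforms of the same level and larger weight. The field, the genus, the prime and the weight are arbitrary. The proof uses no canonical subgroups, rigid geometry or eigenvarieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An elliptic eigenform of finite slope can be approximated $p$-adically by eigenforms of larger weight. This is due to Hida \cite{Hi} in the ordinary case and to Coleman \cite{Co} in general. Kisin and Lai \cite{KL} extended it to Hilbert modular forms, and Mok and Tan \cite{MT} to $\GSp_{2g}$ over any totally real field $F$, with no condition on the prime $p$ or on the weight.

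The proof in \cite{MT} is geometric. It starts from the integral models of Pappas and Rapoport and from Lan's compactifications of ordinary loci. An Igusa tower is built over these and is made to overconverge by Fargues' canonical subgroups. The rigid analytic results of \cite{KL} then show that $U_p$ is completely continuous, the construction of Coleman and Mazur \cite{CM} gives a curve $\mathcal{E}_\kappa$, and the approximating forms are found on that curve.

Our method replaces these steps by a computation with $q$-expansions. We regard Siegel-Hilbert forms as a module over the ring of scalar Siegel modular forms of genus $g[F:\QQ]$ and \emph{level one}. On this ring the substitution $z\mapsto pz$ is overconvergent, as one explicit sum over Hecke cosets shows. It follows that $U_p$ is a Dwork operator on the module, and for this the module need only be finitely generated \emph{over $\CC$}. The weight, the level at $p$ and the ramification of $F$ affect only the module, so they require no geometry at $p$. Complete continuity bounds the dimension of the spaces of small slope, and linear algebra finishes the proof.

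\begin{theo}[Theorem \ref{main} and Corollary \ref{bern}]\label{intro}
Let $f$ be a classical Siegel-Hilbert eigenform of weight $\kappa$, of any tame level, and of level $p^n$ at $p$, with finite slope if $n\geq1$. For every positive integer $t$ with $v_p(t)$ large there is a classical eigenform $f_t$ of the same level and of weight $\kappa\cdot\Nm^{(p-1)t}$, whose Hecke eigenvalues tend to those of $f$ as $v_p(t)\to\infty$. If $f$ is cuspidal, or lies in a given Bernstein component at a place $v\nmid p$, then $f_t$ can be chosen with the same property.
\end{theo}

This is \cite[Theorem 1.1]{MT}, together with its precise forms in \S\S4.3--4.4 there. The weights $\kappa\cdot\Nm^{(p-1)k_0t}$ of that paper are obtained on replacing $t$ by $k_0t$. Our proof also gives a rate of convergence which is uniform in the Hecke operator. It does not construct $\mathcal{E}_\kappa$.

The finite slope hypothesis is not written in the statement in \cite{MT}, but the proof there depends on it: it takes the point of $\mathcal{E}_\kappa$ attached to $f$, and the points of $\mathcal{E}_\kappa$ are the eigensystems of finite slope. We read the theorem accordingly, and claim nothing for forms killed by $U_p$. See \cite{Con} for the different behaviour of such forms.

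The later constructions \cite{AIP,Br,BP} give families in more variables, and also rest on the $p$-adic geometry of Shimura varieties. The elementary method of Buzzard and Pande \cite{Pa} concerns cohomological weights, whereas the application to Galois representations in \cite{Mok} starts from a non-cohomological one.

Several of our devices are borrowed. Twisting $U_p$ by powers of a form congruent to $1$ is Coleman's idea \cite{Co}, carried out with the Hasse invariant in \cite{KL,MT}. Measuring overconvergence by growth of the weight follows Katz \cite{Ka}. The coset sum in Proposition \ref{frob} is a variant of Serre's trace argument \cite{Se73}, which was adapted to Siegel forms in \cite{BN}. The compactness argument is that of Dwork and Monsky \cite{Dw,Mon}, Lemma \ref{riesz} belongs to Serre's Riesz theory \cite{Se62}, and the last step is a quantitative relative of the Deligne-Serre lemma \cite{DS}. What we contribute is the reduction to level one described above.

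Section 2 fixes the definitions and states the four general facts about modular forms that we quote. Section 3 treats slope projectors and the Frobenius substitution. The theorem is proved in Section 4. No result of \cite{MT} or \cite{KL} is used.

\section*{Notation}

\begin{itemize}
\item $\cO$ is the ring of integers of the totally real field $F$, and $d=[F:\QQ]$. We fix $g\geq1$ and a prime $p$, and put $g'=dg$ and $\cO_{(p)}=\cO\otimes\ZZ_{(p)}$. Adeles are over $\QQ$.

\item We identify $\CC$ with $\CC_p$ by a field isomorphism. The symbol $|\cdot|$ always means the $p$-adic absolute value, with $|p|=1/p$. Its valuation ring is $\fo$, and congruences are taken in $\fo$. Constants implied by $O(\cdot)$ do not depend on $t$. Note that $|c^t-1|\leq|t|$ for $c\in1+p\ZZ_p$.

\item $G$ is $\Res_{\cO/\ZZ}\GSp_{2g}$, with similitude $\nu$, and $G(\QQ)^+$ is the subgroup where $\nu$ is totally positive. Everything before \S\ref{bernsec} applies equally to the subgroup $G'$ on which $\nu$ lies in $\mathbf{G}_m$.

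\item Elements of $G$ are written $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. The subgroups $P$ and $M$ are given by $C=0$ and by $B=C=0$. We put $\gamma(a,b)=\left(\begin{smallmatrix}a1_g&b\\0&1_g\end{smallmatrix}\right)$ and $\eta(a)=\gamma(a,0)$.

\item $\fH_g$ is the Siegel upper half space, and $\fH=\fH_g^d$. A \emph{Siegel form} is a scalar-valued modular form on $\fH_{g'}$.
\end{itemize}

\section{Siegel-Hilbert modular forms}

\subsection{Weights and levels}

Let $H=H^pH_p$. Here $H^p\subset G(\Af^p)$ is compact open, and $H_p$ is the inverse image in $G(\ZZ_p)$ of a subgroup of $P(\ZZ/p^n)$ containing the unipotent radical. Thus $H_p=G(\ZZ_p)$ if $n=0$. Put $\Delta=G(\QQ)^+\cap H_p$.

For $\gamma\in G(\QQ)^+$ and $z\in\fH$, let $J(\gamma,z)$ be the element of $M(\CC)$ with similitude $\nu(\gamma)$ and lower block $Cz+D$, and let $j(\gamma,z)=N_{F/\QQ}\det(Cz+D)$. The weight $\kappa$ corresponds to an irreducible algebraic representation $(\rho,W)$ of $M(\CC)$, which we inflate to $P$. A form of level $H$ and weight $\kappa\cdot\Nm^k$ is a function $f:\fH\times G(\Af)/H\to W$, holomorphic in $z$ (and at the cusps if $g'=1$), such that
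\[f(\gamma z,\gamma h)=j(\gamma,z)^k\rho(J(\gamma,z))f(z,h),\qquad\gamma\in G(\QQ)^+.\]
These forms make up a finite-dimensional space $M_k(H)$. Since $G(\QQ)^+$ is dense in $G(\QQ_p)$, it is equivalent to give a function on $\fH\times G(\Af^p)/H^p$ with this transformation law for $\gamma\in\Delta$.

Write $(yf)(z,h)=f(z,hy)$ for $y\in G(\Af)$. For $\beta\in P(\QQ)^+$, with components $\beta_p$ and $\beta^p$, the transformation law gives
\begin{equation}\label{par}
(\beta_pf)(z,h)=j(\beta)^k\rho(\beta)\,f(\beta^{-1}z,(\beta^p)^{-1}h),\qquad h\in G(\Af^p).
\end{equation}

\subsection{Hecke operators}

Let $\TT^p$ be any commutative $\fo$-subalgebra of the double coset algebra $\fo[H^p\backslash G(\Af^p)/H^p]$, for instance the one generated by the spherical operators away from the level.

Suppose $n\geq1$, and let $a\in\cO$ satisfy $\eta(a)\in G(\QQ)^+$. Every element of $H_p$ has invertible $D$. So it is the product of some $\gamma(1,b)$ and an element $y\in H_p$ with $B=0$, and then $\eta(a)^{-1}y\eta(a)\in H_p$. Hence
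\begin{equation}\label{cosets}
H_p\eta(a)H_p=\bigsqcup_{b\in\Sym_g(\cO_{(p)}/a)}\gamma(a,b)H_p.
\end{equation}
Let $U_a$ be the operator of this double coset, divided by the scalar $\rho(\eta(a))$. Then $U_aU_{a'}=U_{aa'}$, and by \eqref{par}
\begin{equation}\label{Ua}
(U_af)(z,h)=\sum_bf\Big(\frac{z-b}{a},\,(\gamma(a,b)^p)^{-1}h\Big),\qquad h\in G(\Af^p).
\end{equation}
Let $\TT$ be the commutative algebra generated by $\TT^p$ and the $U_a$. If $n=0$, put $\TT=\TT^p$. An \emph{eigenform} is an eigenvector of $\TT$. For $n\geq1$ it has \emph{finite slope} if its $U_p$-eigenvalue is non-zero.

\begin{rk}\label{smaller}
It would be enough to assume that $f$ is an eigenvector of $\TT^p$ and, with non-zero eigenvalue, of a single $U_a$ with $a$ divisible by all primes above $p$, such as the operator $U_{(p)}$ of \cite{MT}. Indeed, the span of $\TT f$ then contains an eigenform with the same eigenvalues. It has finite slope because $U_p$ divides a power of $U_a$.
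\end{rk}

\subsection{Embeddings into the Siegel space}

Choose a totally positive $\delta\in F$ which generates the inverse different at the primes above $p$, and a $\ZZ$-basis $(\epsilon_i)$ of $\cO^g$. Let $\Omega\in\GL_{g'}(\RR)$ have columns $\sqrt\delta\,\epsilon_i\in(F\otimes\RR)^g=\RR^{g'}$. Viewing $g\times g$ matrices over $F\otimes\CC$ as $g'\times g'$ matrices, put
\[\iota_0(z)={}^t\Omega z\Omega,\qquad
\iota_0(\gamma)=\diag({}^t\Omega,\Omega^{-1})\,\gamma\,\diag({}^t\Omega,\Omega^{-1})^{-1}.\]
The Gram matrix ${}^t\Omega\Omega$ lies in $\GL_{g'}(\ZZ_{(p)})$, and $\Omega^{-1}A\Omega$ is the matrix of $A$ in the basis $(\epsilon_i)$. So $\iota_0$ is a homomorphism of $\QQ$-groups which takes $\Sp_{2g}(\cO_{(p)})$ into $\Sp_{2g'}(\ZZ_{(p)})$. It is compatible with the map $\iota_0:\fH\to\fH_{g'}$ and with the factors $j$.

\begin{defn}
A \emph{standard embedding} is a map $\iota(z)=\beta\,\iota_0(az)$, where $a\in\cO_{(p)}^\times$ is totally positive and $\beta\in\Sp_{2g'}(\ZZ_{(p)})$ is block upper triangular.
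\end{defn}

Such a map is affine, with $\iota(0)\in\Sym_{g'}(\ZZ_{(p)})$. It comes with the homomorphism $\iota(\gamma)=\beta\,\iota_0(\eta(a)\gamma\eta(a)^{-1})\beta^{-1}$, which has the properties just listed for $\iota_0$.

\subsection{Fourier expansions and finiteness}\label{facts}

For a congruence subgroup $\Gamma\subset\Sp_{2g}(F)$, let $M_k(\Gamma)$ be the space of modular forms $y:\fH\to W$ for $\Gamma$ with automorphy factor $j^k\rho(J)$. Each has an expansion $y=\sum c(\xi)q^\xi$ over the totally positive semi-definite elements $\xi$ of a lattice in $\Sym_g(F)$. Fix an $M(\ZZ_p)$-invariant $p$-adic norm on $W$, and put $|y|=\sup_\xi|c(\xi)|$. We quote the following standard facts.

\begin{itemize}
\item[(A)] \emph{Bounded denominators: $|y|<\infty$ for every $y\in M_k(\Gamma)$.}

\item[(B)] \emph{The Siegel forms of level one with Fourier coefficients in $\ZZ$ form a finitely generated ring, and they span all level one forms over $\CC$.}

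\item[(C)] \emph{For $\ell\geq3$ prime to $p$ and all large $k$, there is a Siegel form $E'$ of principal level $\ell$ and weight $(p-1)k$ with $E'|\sigma\equiv1\pmod p$ for all $\sigma\in\Sp_{2g'}(\ZZ)$.}

\item[(D)] \emph{Let $w\geq1$, and let $\iota$ be a standard embedding with $\iota(\Gamma)\subset\Sp_{2g'}(\ZZ)$. Then $\bigoplus_{t\geq0}M_{wt}(\Gamma)$ is finitely generated, via $\iota$, over the ring of complex Siegel forms of level one and weight divisible by $w$.}
\end{itemize}

For (A), the space is spanned by forms defined over a number field $L$, and the expansion of such a form is its value on Mumford's abelian scheme over $\ZZ((q))\otimes L$. See \cite[Ch.~III, V]{FC}, and \cite{La} for the comparison of algebraic and analytic expansions for general $F$. Fact (B) is in \cite[V.1--V.2]{FC}. In (C), $E'$ is a lift of the $k$-th power of the Hasse invariant, which exists because the Hodge line bundle $\omega$ is ample on the minimal compactification \cite[V.2]{FC}.

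Fact (D) is complex geometry. One may shrink $\Gamma$ and replace level one by level three. Then $\iota$ extends to the Satake compactifications \cite{Bo72}, and $M_k(\Gamma)=H^0(\mathcal F\otimes\iota^*\omega^k)$ for a coherent sheaf $\mathcal F$ (\cite[Theorem 10.14]{BB}; this is classical if $g'=1$). Serre's finiteness theorem for $\iota_*\mathcal F$ and the ample bundle $\omega$ gives (D).

There are finitely many cusps, that is, $P(\QQ)^+\backslash G(\Af)/H$ is finite \cite{Bo63}. So we may fix a finite set $\cC$ of representatives for $(\Delta\cap P)\backslash G(\Af^p)/H^p$. A form $f\in M_k(H)$ is determined by the $f(\cdot,h)$ with $h\in\cC$. For a form, or a sum of forms of different weights, put
\[\|f\|=\sup_{h\in G(\Af^p)}|f(\cdot,h)|.\]
A substitution $z\mapsto\beta^{-1}z$ with $\beta\in P(\QQ)^+$ only relabels Fourier coefficients and multiplies them by roots of unity. Hence $\|f\|$ is finite by \eqref{par} and (A); this argument applies to any open $H_p\subset G(\ZZ_p)$. Moreover each $T\in\TT$ acts by a formula independent of $k$, by \eqref{Ua}, and
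\begin{equation}\label{contract}
\|Tf\|\leq\|f\|.
\end{equation}

\subsection{Forms congruent to one}

\begin{lemma}\label{E}
There is a Siegel form $E\equiv1\pmod p$ of level one and weight $w=(p-1)p^i$, for some $i\geq1$.
\end{lemma}

\begin{proof}
Take $E'$ as in (C), with $k$ a large power of $p$. Let $p^b$ exactly divide the order $m$ of $\Sp_{2g'}(\ZZ/\ell)$. The elementary symmetric function of degree $p^b$ in the $m$ forms $E'|\sigma$ has level one and is congruent to the unit $\binom m{p^b}$. Divide by this unit.
\end{proof}

We fix $E$ and its weight $w$, which is even.

\begin{lemma}\label{Et}
There are scalar forms $E_t$ on $G$, for $t\geq0$, of level $H$ and weight $\Nm^{wt}$, with the following property. For each $h\in G(\Af^p)$, the function $E_t(\cdot,h)$ is the average of $c^t(E\circ\iota)^t$ over a finite list of pairs $(c,\iota)$ independent of $t$, where $c\in1+p\ZZ_{(p)}$ and $\iota$ is a standard embedding.
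\end{lemma}

\begin{proof}
Write $y|\gamma=j(\gamma,z)^{-w}y(\gamma z)$. Given $\gamma\in\Delta$, write $\gamma=\gamma_1\eta(a)$ with $a=\nu(\gamma)$, and $\iota_0(\gamma_1)=\sigma\beta$ with $\sigma\in\Sp_{2g'}(\ZZ)$ and $\beta$ block upper triangular. Then
\begin{equation}\label{slash}
(E\circ\iota_0)|\gamma=c\,E\circ\iota,\qquad c=j(\beta)^{-w},\quad\iota(z)=\beta\,\iota_0(az).
\end{equation}
Let the $h_i$ represent $\Delta\backslash G(\Af^p)/H^p$, and put $\Gamma_i=\Delta\cap h_iH^ph_i^{-1}$. As $\cO^\times$ is finitely generated, the scalars in $\Gamma_i$ and the group $\Gamma_i\cap\Sp_{2g}(F)$ generate a subgroup of finite index in $\Gamma_i$. The function $E\circ\iota_0$ is fixed by these scalars and by a congruence subgroup of $\Sp_{2g}(F)$, so its $\Gamma_i$-orbit is finite. Define $E_t(\cdot,h_i)$ as the average of the $t$-th powers of the members of this orbit. This determines a form of level $H$, and \eqref{slash} gives its shape at every $h$.
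\end{proof}

\section{Slope projectors and Frobenius}

\subsection{Preliminary}\label{proj}

Fix a real number $\theta>0$ outside $|\CC_p^\times|=p^\QQ$. Let $u$ be a bounded operator on a normed $\CC_p$-vector space $V$. Let $V^+$ be the span of the generalized eigenvectors whose eigenvalues have absolute value $>\theta$, and put
\[V^-=\{y\in V:\theta^{-i}\|u^iy\|\to0\text{ as }i\to\infty\}.\]
Both are stable under $u$. Their intersection is zero, since otherwise it would contain an eigenvector. Let $e_u:V^+\oplus V^-\to V^+$ be the projection. It is defined on, and preserves, every finite-dimensional $u$-stable subspace. A bounded linear map which intertwines two operators respects $V^\pm$, so it also intertwines their projections.

An operator is \emph{completely continuous} if it is a norm limit of bounded operators of finite rank.

\begin{lemma}\label{riesz}
Let $u$ be completely continuous on a Banach space $V$. Then $e_u$ is a bounded operator of finite rank, defined on all of $V$. For completely continuous $u'$ close to $u$, we have $\|e_{u'}-e_u\|=O(\|u'-u\|)$ and $\operatorname{rank}e_{u'}\leq\operatorname{rank}e_u$.
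\end{lemma}

\begin{proof}
We use Laurent series $\sum_{i\in\ZZ}c_iZ^i$ with $\|c_i\|\theta^{-i}\to0$ as $i\to\pm\infty$, normed by the largest of these numbers. Those with coefficients in $\CC_p$ form a field, because a non-zero one has a single largest term. Those with coefficients in $\End(V)$ form a Banach algebra.

We claim that $1-Zu$ is invertible in this algebra. Write $u=u_1+\beta\alpha$ with $\|u_1\|<\theta$ and bounded maps $\alpha:V\to\CC_p^m$, $\beta:\CC_p^m\to V$. With $R=\sum_{i\geq0}Z^iu_1^i$ we have $1-Zu=R^{-1}(1-ZR\beta\alpha)$. The last factor is invertible as soon as the $m\times m$ matrix $1-Z\alpha R\beta$ is. The determinant of this matrix has constant term $1$, so it is non-zero, and the claim follows.

Write $(1-Zu)^{-1}=\sum c_iZ^i$. The $c_i$ commute with $u$, and comparison of coefficients gives
\[u^ic_0=c_i,\qquad1-c_0=-c_{-i}u^i\qquad(i\geq1).\]
So $c_0$ maps $V$ into $V^-$ and is the identity on $V^-$. The complementary projector $1-c_0=-c_{-1}u$ is completely continuous. An operator at distance $<1$ from a projector is injective on its image, so $1-c_0$ has finite rank. Its image is $u$-stable and meets $V^-$ trivially, hence lies in $V^+$. Thus $e_u=1-c_0$.

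Inversion in a Banach algebra is locally Lipschitz, which gives the estimate. When $\|e_{u'}-e_u\|<1$, the map $e_u$ is injective on the image of $e_{u'}$.
\end{proof}

\subsection{Overconvergence of Frobenius}

Let $R_i$ be the module of Siegel forms of level one and weight $wi$ with coefficients in $\fo$. By (B) it is spanned over $\fo$ by the forms with coefficients in $\ZZ$, since a $\ZZ$-basis of the latter stays independent modulo $p$. So the $\fo$-algebra $\bigoplus R_i$ has generators $Y_1,\dots,Y_m$ with coefficients in $\ZZ$, say $Y_k\in R_{i_k}$ with $i_k\geq1$. Consider the integral $q$-series
\[x_k=Y_k/E^{i_k},\qquad x=(x_1,\dots,x_m).\]
The modules $\Lambda_i=E^{-i}R_i$ increase with $i$. An element of $\Lambda_i$ whose coefficients are divisible by $p^a$ lies in $p^a\Lambda_i$. So it equals $p^a\Pi(x)$ for a polynomial $\Pi\in\fo[X_1,\dots,X_m]$ of degree at most $i$.

For $r>1$, let $\cA_r$ be the Banach algebra of power series $\sum c_LX^L$ over $\CC_p$ with $|c_L|r^{\deg L}\to0$, normed by $\max|c_L|r^{\deg L}$. Evaluation at $x$ is a homomorphism of norm $\leq1$ from $\cA_r$ to the ring of bounded $q$-series. Let $Q>1$ be a power of $p$, and let $\phi$ be the substitution $z\mapsto Qz$.

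\begin{prop}\label{frob}
For some $r>1$ there are $\Psi,\Phi_1,\dots,\Phi_m\in\cA_r$ with
\[\phi(E)/E=1+\Psi(x),\quad\phi(x_k)=\Phi_k(x),\qquad\|\Psi\|<1,\quad\|\Phi_k-X_k^Q\|<r^Q.\]
\end{prop}

\begin{proof}
Let $Y\in R_i$ be one of $E,Y_1,\dots,Y_m$, and put $y=\phi(Y)/E^i$. We first show that $y$ is congruent modulo $p^a$ to some $y_a\in\Lambda_{ca}$, for all $a\geq1$ and an integer $c$ independent of $a$.

Take block upper triangular representatives $\gamma_0,\dots,\gamma_\ell$ for the integral similitudes of multiplier $Q$, modulo $\Sp_{2g'}(\ZZ)$ on the left, with $\gamma_0=\diag(Q1_{g'},1_{g'})$. Put $\delta_s=(\det D_s)^w$, where $D_s$ is the lower block of $\gamma_s$. These are powers of $p$, and $\delta_s=1$ only for $s=0$. The group $\Sp_{2g'}(\ZZ)$ permutes the pairs $(\delta_s^{-i}Y(\gamma_sz),\,\delta_s^{-1}E(\gamma_sz))$. The series $Y(\gamma_sz)$ and $E(\gamma_sz)$ have fractional exponents but integral coefficients, and $E(\gamma_sz)\equiv1\pmod p$. Hence for $b\geq i+a$
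\[\sum_{s=0}^\ell\delta_s^{\,b-i}\,Y(\gamma_sz)\prod_{s'\neq s}E(\gamma_{s'}z)^b\ \in\ R_{i+\ell b},\]
and only the term $s=0$ survives modulo $p^a$. Dividing by $E^{i+\ell b}$, we find that $yv^b$ is congruent modulo $p^a$ to an element of $\Lambda_{i+\ell b}$, where
\[v=\prod_{s\geq1}\frac{E(\gamma_sz)}{E(z)}\equiv1\pmod p.\]
Now
\[1\equiv v^{i+a}\sum_{l=0}^{a-1}\binom{-i-a}{l}(v-1)^l\pmod{p^a},\]
and the right side is an integral combination of the $v^b$ with $i+a\leq b<i+2a$. So we can take $y_a\in\Lambda_{i+\ell(i+2a)}$.

Since $y\equiv(Y/E^i)^Q\pmod p$, we may enlarge $c$ and take $y_1=(Y/E^i)^Q$. Write $y_{a+1}-y_a=p^a\Pi_a(x)$ with $\Pi_a\in\fo[X]$ of degree at most $2ca$. If $r^{2c}<p$, then $\sum_{a\geq1}p^a\Pi_a$ converges in $\cA_r$, has norm $<1$, and takes the value $y-y_1$ at $x$. For $r$ close to $1$ this gives $\Psi$ and $\Psi_k$ of norm $<1$ with
\[\phi(E)/E=1+\Psi(x),\qquad\phi(Y_k)/E^{i_k}=x_k^Q+\Psi_k(x).\]
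Put $\Phi_k=(X_k^Q+\Psi_k)(1+\Psi)^{-i_k}$.
\end{proof}

\section{Approximation of Siegel-Hilbert eigenforms}

\subsection{The set up}\label{setup}

In this subsection and the next we assume $n\geq1$. Only finitely many embeddings $\iota$ occur in Lemma \ref{Et} for $h\in\cC$. Choose a compact open subgroup $K\subset\bigcap_{h\in\cC}hH^ph^{-1}$ so small that all of them map
\[\Gamma=\Sp_{2g}(F)\cap KH_p\]
into $\Sp_{2g'}(\ZZ)$. This is possible because they preserve integrality at $p$. Then choose a power $Q>1$ of $p$ such that $\eta(Q)^p\in K$ and all the matrices $(Q-1)\iota(0)$ are integral. These conditions only require $Q\equiv1$ modulo an integer prime to $p$.

Let $S$ be the lattice of $b\in\Sym_g(F)$ with $\gamma(1,b)\in\Gamma$, so that $S\otimes\ZZ_{(p)}=\Sym_g(\cO_{(p)})$. Let $\cS$ be the Banach space of bounded $W$-valued $q$-series with semi-definite exponents in the dual lattice of $S$. It contains every $M_k(\Gamma)$, by (A). For $y=\sum c(\xi)q^\xi\in\cS$ put
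\[Uy=\sum_{b\in S/QS}y\Big(\frac{z-b}Q\Big)=[S:QS]\sum_\xi c(Q\xi)q^\xi.\]
For a bounded scalar series $y'$ with such exponents, we have
\begin{equation}\label{dwork}
U(\phi(y')\,y)=y'\,Uy.
\end{equation}
For $b\in S$ the element $\gamma(Q,b)^p$ lies in $K$. Together with \eqref{cosets}, this shows that $\Gamma$ permutes the cosets $\gamma(Q,b)\Gamma$, so $U$ preserves each $M_k(\Gamma)$. Together with \eqref{Ua}, it shows that the injection
\begin{equation}\label{inj}
M_k(H)\hookrightarrow M_k(\Gamma)^{\cC},\qquad f\mapsto(f(\cdot,h))_{h\in\cC},
\end{equation}
intertwines $U_Q$ with $U$. For $\theta$ as in \S\ref{proj}, we write $e$ for the projection attached to either operator.

\subsection{Complete continuity}

\begin{prop}\label{key}
Let $\iota$ be one of the embeddings above, and let $t\geq0$ be an integer with $|t|$ small. Then $\dim eM_{wt}(\Gamma)$ is bounded independently of $t$, and for each $y\in M_0(\Gamma)$
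\[|e((E\circ\iota)^ty)-ey|=O(|t|).\]
\end{prop}

\begin{proof}
Termwise substitution of $\iota(z)$ is a ring homomorphism on bounded $q$-series, of norm $\leq1$. (Each exponent receives finitely many terms, since the linear part of $\iota$ takes $1_g$ to a positive definite matrix.) It commutes with $\phi$, because $Q\iota(z)-\iota(Qz)=(Q-1)\iota(0)$ is integral. So we omit $\iota$ from the notation, and Proposition \ref{frob} remains valid.

By (D), choose module generators $y_l\in M_{wt_l}(\Gamma)$, $1\leq l\leq s$. Let $\cB=\cA_r^s$, with standard basis $(\mathbf v_l)$, and define bounded maps
\[\ev_t:\cB\to\cS,\qquad\sum_l\Pi_l\mathbf v_l\mapsto E^t\sum_l\Pi_l(x)\,y_l/E^{t_l}.\]
The image of $\ev_t$ contains $M_{wt}(\Gamma)$. We shall lift $U$ through $\ev_t$.

Let $L$ run over all multi-indices, and $I$ over those with entries $<Q$. By Proposition \ref{frob}, the linear map $X^{I+QL}\mapsto X^I\Phi^L$ differs from the identity of $\cA_r$ by an operator of norm $<1$. It is therefore an isometric automorphism. So the elements $X^I\Phi^L\mathbf v_l$ form an orthogonal basis of $\cB$, with norms $r^{\deg I+Q\deg L}$.

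Choose $\tau$ so large that the finitely many series $\ev_\tau(X^I\mathbf v_l)$ lie in $M_{w\tau}(\Gamma)$. As $U$ preserves this space, there are $b_{I,l}\in\cB$ with $U\ev_\tau(X^I\mathbf v_l)=\ev_\tau(b_{I,l})$. Define
\[u(X^I\Phi^L\mathbf v_l)=X^Lb_{I,l}.\]
This multiplies the norm of the basis vector by $O(r^{-(Q-1)\deg L})$, which tends to zero. So $u$ is a completely continuous operator on $\cB$. Since $\Phi^L(x)=\phi(x^L)$, formula \eqref{dwork} gives $U\circ\ev_\tau=\ev_\tau\circ u$.

For any $t$ we have $E^{t-\tau}=\phi(E^{t-\tau})(1+\Psi(x))^{\tau-t}$. Applying \eqref{dwork} again, we get
\[U\circ\ev_t=\ev_t\circ u_t,\qquad u_t=u\circ(1+\Psi)^{\tau-t},\]
and hence $e\circ\ev_t=\ev_t\circ e_{u_t}$. For $i\geq1$ we have $|\binom{-t}i|\leq|t/i|\leq i|t|$, and $i\|\Psi\|^i$ is bounded. So $\|u_t-u_0\|=O(|t|)$. Lemma \ref{riesz} now gives $\dim eM_{wt}(\Gamma)\leq\operatorname{rank}e_{u_0}$. Finally, if $y=\ev_0(b)$, then
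\[e(E^ty)-ey=E^t\ev_0(e_{u_t}b)-\ev_0(e_{u_0}b).\]
This is $O(|t|)$, by the same lemma and because $|E^t-1|\leq|t|$.
\end{proof}

\subsection{Constructing the eigenforms}

\begin{theo}\label{main}
Let $f\in M_0(H)$ be an eigenform with eigensystem $\lambda$, of finite slope if $n\geq1$. There is an integer $N\geq1$ with the following property. For every positive integer $t$ with $|t|$ small, there is an eigenform $f_t\in M_{(p-1)t}(H)$, cuspidal if $f$ is, whose eigensystem $\lambda_t$ satisfies
\[\sup_{T\in\TT}|\lambda_t(T)-\lambda(T)|=O(|t|^{1/N}).\]
\end{theo}

As $w/(p-1)$ is a power of $p$, it is enough to find such an $f_t$ in $M_{wt}(H)$.

\begin{proof}[Proof for $n\geq1$]
Choose $\theta<|\lambda(U_Q)|$, so that $ef=f$. Let $V_t$ be $eM_{wt}(H)$, or its cuspidal subspace if $f$ is cuspidal. It is stable under $\TT$. By \eqref{inj} and Proposition \ref{key}, its dimension is at most some $N$ independent of $t$. It contains $\tilde f_t=e(E_tf)$.

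For $h\in\cC$, the series $\tilde f_t(\cdot,h)$ is the average of $c^te((E\circ\iota)^tf(\cdot,h))$ over the fixed list of Lemma \ref{Et}. By Proposition \ref{key} it equals $f(\cdot,h)+O(|t|)$. We pass to all $h\in G(\Af^p)$ by \eqref{par}, noting that for $\beta\in\Delta\cap P$ the map $\rho(\beta)$ is an isometry and $|j(\beta)^{wt}-1|\leq|t|$. Thus
\[\|\tilde f_t-f\|=O(|t|).\]
In particular $V_t\neq0$.

Put the action of $\TT$ on $V_t$ in triangular form, with diagonal characters $\mu_1,\dots,\mu_{N'}$, where $N'\leq N$. Each $\mu_i$ is the eigensystem of an eigenform in $V_t$, and takes values in $\fo$ by \eqref{contract}. For any $T_1,\dots,T_{N'}\in\TT$, the element $T=\prod_i(T_i-\mu_i(T_i))$ of $\TT$ kills $V_t$. Therefore
\[\prod_i|\lambda(T_i)-\mu_i(T_i)|\cdot\|f\|=\|Tf\|=\|T(f-\tilde f_t)\|\leq\|f-\tilde f_t\|.\]
Taking the supremum over each $T_i$ gives $\prod_i\sup_\TT|\lambda-\mu_i|=O(|t|)$. All the factors are at most $1$, so the smallest is $O(|t|^{1/N})$. Let $f_t\in V_t$ be an eigenform with that eigensystem.
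\end{proof}

\begin{proof}[Proof for $n=0$]
We pass to level $p$ and come back by a trace. In this proof $\eta=\eta(p)$ and the $\gamma(a,b)$ are viewed in $G(\QQ_p)$. Let $H_p'$ be the inverse image of $P(\ZZ/p)$ in $G(\ZZ_p)$.

The decomposition \eqref{cosets} also holds for an Iwahori subgroup, with the same proof, and Iwahori double cosets are invertible in their Hecke algebra \cite{IM,Ca}. So no power of $U_p$ kills $f$. As in Remark \ref{smaller}, there is then a finite slope eigenform of level $H^pH_p'$ with the same $\TT^p$-eigenvalues as $f$, cuspidal if $f$ is. The case $n=1$ provides approximating eigenforms $f_t'\in M_{wt}(H^pH_p')$, whose $U_p$-eigenvalues $\alpha_t$ have a non-zero limit. Put
\[f_t=\sum_{\sigma\in G(\ZZ_p)/\eta H_p'\eta^{-1}}\sigma\eta f_t'\ \in M_{wt}(H).\]
This operation commutes with $\TT^p$ and preserves cuspidality, so we need only show that $f_t\neq0$.

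The group $\eta H_p'\eta^{-1}$ is defined by $B\equiv0\pmod p$. The cosets with $D$ invertible are represented by the $\gamma(1,b)$, and they contribute $\rho(\eta)U_pf_t'$. If $f_t=0$, applying $\sum_b\gamma(p,b)$ therefore gives
\begin{equation}\label{old}
\rho(\eta)^2\alpha_t^2f_t'=-\sum_yyf_t',
\end{equation}
where $y$ runs over a fixed finite list of elements $\gamma(1,b)\eta\sigma\eta$ in which the block $D$ of $\sigma$ is not invertible. Since $\eta\sigma\eta\equiv\diag(0,D)\pmod p$, each $y$ is integral and has rank $<g$ modulo some prime above $p$.

By the Iwasawa decomposition and weak approximation, $G(\ZZ_p)yG(\ZZ_p)$ is a finite union of cosets $\beta_pG(\ZZ_p)$ with $\beta\in P(\QQ)^+$. The rank condition forces $|j(\beta)|\leq|p|$. For the norm $\|f'\|^*=\max_{\sigma\in G(\ZZ_p)}\|\sigma f'\|$, formula \eqref{par} thus gives $\|yf_t'\|^*=O(p^{-wt})\|f_t'\|^*$. Now \eqref{old} implies $|\alpha_t|^2=O(p^{-wt})$. This is false for $|t|$ small, since $t\geq1/|t|$.
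\end{proof}

\subsection{Complement}\label{bernsec}

Let $v\nmid p$ be a finite place of $F$, and $\mathfrak s$ a Bernstein component of $\GSp_{2g}(F_v)$. We say that a form \emph{lies in $\mathfrak s$} if every irreducible subquotient of the representation of $\GSp_{2g}(F_v)$ which it generates does.

\begin{coro}\label{bern}
In Theorem \ref{main}, if $f$ lies in $\mathfrak s$, then the $f_t$ can be chosen to lie in $\mathfrak s$.
\end{coro}

\begin{proof}
The projector onto $\mathfrak s$ acts on $H^p$-fixed vectors through a central idempotent $\varepsilon$ of $\CC[H^p\backslash G(\Af^p)/H^p]$, by \cite{Be}, and $\varepsilon f=f$. Adjoin to $\TT^p$ a non-zero multiple of $\varepsilon$ with coefficients in $\fo$, and apply the theorem. The eigenvalue of $\varepsilon$ on $f_t$ is $0$ or $1$ and tends to $1$. So $\varepsilon f_t=f_t$ for $|t|$ small.
\end{proof}

Cusp forms make up a semisimple $G(\Af)$-module. In the cuspidal case we may therefore project $f_t$ to an irreducible summand, so that it generates a cuspidal automorphic representation whose component at $v$ belongs to $\mathfrak s$.

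\end{document}
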